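\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unique continuation for variable conductances]{Failure of Half-Dimensional Unique Continuation for Variable Conductances on $\Z^n$}
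\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge1000$ and every $\eps>0$ we construct conductances on $\Z^n$ within $\eps$ of $1$ and a nonzero harmonic function whose support has dimension $O(\log n)$. This order is optimal. For constant conductances the least possible dimension is known to be about $n/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A unique continuation theorem limits the set on which a nonzero solution of an equation can vanish. For elliptic equations in divergence form on $\R^n$, the answer depends on the coefficients. With Lipschitz coefficients no nonzero solution vanishes on an open set \cite{GL86}, and in the plane measurable coefficients suffice \cite{Al12}. For $n\ge3$, Pli\'s \cite{Pl63} and Miller \cite{Mi74} showed that the property can fail once the coefficients are only H\"older continuous.

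We study the role of the coefficients on the lattice. A \emph{conductance} is a positive function $a(x,y)=a(y,x)$ on the nearest-neighbour edges of $\Z^n$. The equation is
\begin{equation}\label{eq:main}
 \mcL_au=Vu\quad\text{on }\Z^n,\qquad
 (\mcL_au)(x):=\sum_{y\sim x}a(x,y)\bigl(u(y)-u(x)\bigr),
\end{equation}
with a bounded real potential $V$. Solutions with $V=0$ are called \emph{$a$-harmonic}. Lattice solutions can vanish on large sets, so discrete unique continuation takes the form of a lower bound for the number of nonzero values in the cube $Q_L=[-L,L]^n\cap\Z^n$.

For $n=2$ and $a\equiv1$, a solution can live on a single diagonal \cite{Jit07}. A nonzero harmonic function, however, is nonzero at $cL^2$ sites of $Q_L$ for large $L$, by the work of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS}. Bou-Rabee, Cooperman and Ganguly \cite{BCG25} extended the Liouville theorem of \cite{BLMS} to periodic planar graphs with periodic conductances. So in the plane that phenomenon is not tied to constant coefficients.

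For $n=3$ and $a\equiv1$, Li and Zhang \cite{LZ22} obtained the lower bound $cL^2/\log L$ in a quantitative form. Wang \cite{Wa26} removed the logarithm from the support bound for harmonic functions.

For $n\ge4$ and $a\equiv1$, Krymskii \cite{Kr24} proved that the support has dimension at least $\log_2n-7$. He also found $\Z_2$-valued harmonic functions with fractal support of dimension about $\log_2n$. Over the real numbers the truth turned out to be much larger. Li constructed solutions with support of dimension $\lceil n/2\rceil$ \cite{Li26a} and proved a matching bound on the simplex lattice \cite{Li26b}. Wang \cite{Wa26} proved the bound $cL^{n^2/(2n-1)}$ for harmonic functions and gave harmonic examples of dimension $\lfloor n/2\rfloor+1$. Liu, Shi and Zhang \cite[Theorem 2.4]{LSZ26} proved that for $n\ge3$, $a\equiv1$, $\|V\|_\infty\le K$, $u(0)\ne0$ and $L$ large,
\begin{equation}\label{eq:LSZ}
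 \#\bigl\{x\in Q_L:|u(x)|\ge \ee^{-C_{n,K}L^2}|u(0)|\bigr\}\ge c_n\frac{L^{\lceil n/2\rceil}}{\log(2+L)}.
\end{equation}

Estimates of this kind are motivated by the Anderson--Bernoulli model \cite{DS20,LZ22}. With a random potential much more is true \cite{LLZ26,GN26}, and the result of Ganguly and Nachmias \cite{GN26} holds for arbitrary nonzero edge weights.

The deterministic bounds of order $n/2$, on the other hand, are proved by algebraic methods that need $a\equiv1$. For variable conductances Krymskii's logarithmic mechanism survives, while the sparsest real solutions that we know of have dimension $\lceil n/2\rceil$. This leaves the lattice counterpart of the Pli\'s--Miller question:
\begin{quote}
\emph{Does the half-dimensional bound hold for uniformly elliptic conductances, or at least for conductances close to $1$? If not, what is the correct order of the exponent?}
\end{quote}
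We have not seen this question stated in print. We answer both parts. In high dimension the bound fails under arbitrarily small perturbations, and the correct order is $\log n$.

\section{Main results}\label{sec:results}

\subsection{Sparse harmonic functions}

\begin{thm}\label{thm:main}
Let $n\ge1000$ and $0<\eps<1$. There are a conductance $a$ on $\Z^n$ with $|a-1|\le\eps$ on every edge and an $a$-harmonic function $u:\Z^n\to\R$ with $u(0)\neq0$, such that
\begin{equation}\label{eq:main-bound}
 \#\bigl(\supp u\cap Q_L(x)\bigr)\le C_{n,\eps}\,L^{50\log_2n}
 \qquad\text{for all }x\in\Z^n,\ L\ge1.
\end{equation}
\end{thm}

The exponent does not depend on $\eps$, and $50\log_2n<n/2$ for all $n\ge1000$. We deduce Theorem \ref{thm:main} from a statement about approximate solutions in one dimension less. Call a site \emph{even} or \emph{odd} according to the parity of the sum of its coordinates, and put $(Au)(x):=\sum_{y\sim x}u(y)$.

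\begin{thm}[Approximate solutions]\label{thm:approx}
Let $D\ge999$ and $0<\eps<1$. There is a nonzero $u:\Z^D\to\R$, vanishing at all odd sites, such that
\begin{equation}\label{eq:approx}
 |Au(\beta)|\le\eps\max_{y\sim\beta}|u(y)|\qquad\text{for every odd }\beta,
\end{equation}
and such that every cube of radius $L\geq 1$ contains at most $C_{D,\eps}L^{25+49\log_2(D/2)}$ points of $\supp u$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u$ from Theorem \ref{thm:approx} with $D=n-1$. For each odd $\beta$ with $Au(\beta)\ne0$, choose a neighbour $y$ attaining the maximum in \eqref{eq:approx} and set
\[
 a(\beta,y):=1-\frac{Au(\beta)}{u(y)}.
\]
Put $a=1$ on all other edges of $\Z^D$. Each edge has exactly one odd endpoint, so this is well defined, and $|a-1|\le\eps$. Now $\sum_{y\sim x}a(x,y)u(y)=0$ at every odd $x$. The same holds at even $x$, where all the terms vanish. Hence
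\[
 \mcL_au=-2D\,b\,u,\qquad b(x):=\frac1{2D}\sum_{y\sim x}a(x,y)\in[1-\eps,1+\eps].
\]
On $\Z^D\times\Z$, use $a$ in every horizontal layer and give each vertical edge above $x$ the conductance $b(x)$. If $\lambda>1$ solves $\lambda+\lambda^{-1}-2=2D$, then $\lambda^tu(x)$ is harmonic for these conductances. Its support has exponent at most $26+49\log_2(D/2)\le50\log_2n$. A translation makes it nonzero at the origin.
\end{proof}

\subsection{The order of the optimal exponent}

The next bound shows that the logarithm cannot be improved. It rests on the same local property as Krymskii's theorem \cite{Kr24}. We include a short proof, with a worse constant than his, to cover variable conductances.

\begin{thm}\label{thm:lower}
Let $n\ge3$, let $a$ be any conductance, and let $u$ solve \eqref{eq:main} with $u(0)\ne0$. Then
\[
 \#(\supp u\cap Q_L)\ge(L/24)^{\frac13\log_2(2n/5)}\qquad\text{for all }L\ge3.
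\]
\end{thm}

For $0\le\eps<1$ define
\[
 \kappa_n(\eps):=\inf\ \liminf_{L\to\infty}\frac{\log\#(\supp u\cap Q_L)}{\log L},
\]
where the infimum runs over all $a$ with $|a-1|\le\eps$, all bounded $V$, and all nonzero solutions of \eqref{eq:main}. By \eqref{eq:LSZ} and the examples of \cite{Li26a,Wa26}, we have $\kappa_n(0)=\lceil n/2\rceil$. Theorems \ref{thm:main} and \ref{thm:lower} give the following.

\begin{cor}\label{cor:exponent}
For all $n\ge1000$ and all $0<\eps<1$,
\[
 \tfrac13\log_2(2n/5)\le\kappa_n(\eps)\le50\log_2n<\kappa_n(0).
\]
\end{cor}

\begin{rmk}
The constants $50$ and $1000$ are not optimized. We determine $\kappa_n(\eps)$ only up to an absolute factor, and we do not determine the first dimension in which it jumps at $\eps=0$.
\end{rmk}

\begin{rmk}
Several ingredients come from earlier work. The relation between $\ell^1$-spheres and the simplex lattice is developed in \cite{LZ22,Li26b,LSZ26}, and we use the even sector of the Walsh decomposition of \cite{LSZ26}. The set in Section \ref{sec:fractal} is a variant, allowing several carries, of the Sierpi\'nski patterns that support solutions modulo $2$, as in \cite{Kr24}. Gluing waves and absorbing the error into the coefficients goes back to Pli\'s \cite{Pl63} and Meshkov \cite{Me91}. On the lattice, Bou-Rabee \cite{BR26} used this device with nearly constant conductances for a different problem.
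\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects two probabilistic facts and the simplex relation. In Section \ref{sec:fractal} we construct a set of dimension $O(\log n)$ in which every step out of the set can be followed by many different steps back into it. In Section \ref{sec:simplex} we construct a Gaussian field on a simplex of size $N$ that satisfies the simplex relation up to a relative error $N^{-1/2}$.

In Section \ref{sec:proof} we place independent copies of this field on $\ell^1$-spheres centred on the sparse set. Their sum has a small error compared with its typical size, but it nearly vanishes at some sites, and there \eqref{eq:approx} may fail. The local lemma confines these sites to bounded clusters, on which we then solve the equation exactly. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\subsection{Notations}
\begin{itemize}
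\item $|\cdot|_1$ and $|\cdot|_\infty$ are the usual norms, $Q_L(x)=x+Q_L$, and $x\sim y$ means $|x-y|_1=1$.
\item $e_1,e_2,\dots$ are the coordinate vectors. A \emph{direction} is one of the vectors $\pm e_j$.
\item $\Delta_N:=\{y\in\Z_{\ge0}^D:|y|_1=N\}$ and $\Delta_N^\circ:=\{y\in\Delta_N:|y|_\infty\le N/12\}$.
\item For $y\in\Z^D$ we write $\langle y\rangle:=(|y_1|,\dots,|y_D|)$ and
\[
 \mu(y):=\frac{|y|_1!}{|y_1|!\cdots|y_D|!},\qquad\text{so that}\qquad 1\le\mu(y)\le D^{|y|_1}.
\]
\item In Sections \ref{sec:simplex} and \ref{sec:proof}, the constants $C$ and $C'$ depend only on $D$, and never on $N$. For symmetric matrices, $P\succeq Q$ means that $P-Q$ is positive semidefinite.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Two probabilistic facts}
We use the symmetric Lov\'asz local lemma \cite{EL75}, in the form of \cite[Corollary 5.1.2]{AS16}.

\begin{thm}[Local lemma]\label{thm:LLL}
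Consider finitely many events, each determined by some members of a family of independent random vectors. Suppose that each event has probability at most $q$ and shares a random vector with at most $K$ other events. If $\ee q(K+1)\le1$, then with positive probability none of the events occurs.
\end{thm}

A Gaussian vector $Z\in\R^k$ with covariance $\succeq\sigma^2I$ has density at most $(2\pi\sigma^2)^{-k/2}$. Therefore
\begin{equation}\label{eq:small-ball}
 \PP(|Z|_\infty<\delta)\le(\delta/\sigma)^k.
\end{equation}
The lower bound on the covariance persists when an independent Gaussian vector is added to $Z$.

\subsection{Spheres and the simplex relation}
For $\gamma:\Delta_N\to\R$ and $\eta\in\Delta_{N+1}$ define the \emph{residual}
\begin{equation}\label{eq:residual}
 (\mcR\gamma)(\eta):=\sum_{j:\ \eta_j>0}\frac{\eta_j}{N+1}\,\gamma(\eta-e_j).
\end{equation}
Let $|y|_1=N+1$. The neighbours of $y$ on the sphere $\{|x|_1=N\}$ are the points $y-\sgn(y_j)e_j$ with $y_j\ne0$, and
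\begin{equation}\label{eq:multinomial}
 \mu\bigl(y-\sgn(y_j)e_j\bigr)=\frac{|y_j|}{N+1}\,\mu(y).
\end{equation}
Hence, if $f(x)=\mu(x)\gamma(\langle x\rangle)$ on this sphere and $f=0$ elsewhere, then
\begin{equation}\label{eq:sphere}
 Af(y)=\mu(y)\,(\mcR\gamma)(\langle y\rangle)\qquad\text{whenever }|y|_1=N+1.
\end{equation}
The advantage of the weight $\mu$ is that the coefficients in \eqref{eq:residual} vary slowly, even near the faces of the simplex.

\section{A sparse set with many return directions}\label{sec:fractal}

\begin{prop}\label{prop:fractal}
Let $d\ge25$. There is a nonempty set $\mcC\subset\Z^d$ with the following properties.
\begin{itemize}
\item[(1)] For every $c\in\mcC$ and every direction $e=\pm e_i$, there are at least $24$ indices $j\ne i$ such that $c+e+e_j\in\mcC$ or $c+e-e_j\in\mcC$.
\item[(2)] Every cube of radius $L\ge1$ contains at most $C_dL^{49\log_2(d/2)}$ points of $\mcC$.
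\end{itemize}
\end{prop}

\begin{proof}
Put $R=49$. For $\alpha\in\Z^{2d}$ and $k\ge0$ let
\[
 F_k(\alpha):=\sum_{j=1}^{2d}(\alpha_j\bmod2^k),
\]
with residues taken in $\{0,\dots,2^k-1\}$. Define
\[
 S:=\Bigl\{\alpha\in\Z^{2d}:\ \sum_j\alpha_j=0,\quad F_k(\alpha)\le R\,2^k\text{ for all }k\ge1\Bigr\}.
\]
Let $\pi(\alpha):=(\alpha_i-\alpha_{d+i})_{i=1}^d$ and $\mcC:=\pi(S)$. This set contains $0$. The map $\pi$ sends the $2d$ coordinate vectors bijectively onto the directions of $\Z^d$.

\medskip\noindent
\textbf{Step 1: return directions.}
Let $\alpha\in S$ and $\eta=\alpha+e_i$. We claim that $\eta-e_j\in S$ for at least $R+1$ indices $j$.

We have $F_k(\eta)\le R2^k+1$ and $F_k(\eta)\equiv1\pmod{2^k}$. Call $k\geq 1$ \emph{tight} if $F_k(\eta)=R2^k+1$. If $k$ is not tight, then $F_k(\eta)\le(R-1)2^k+1$. Also
\[
 F_k(\eta-e_j)=
 \begin{cases}
 F_k(\eta)-1,&2^k\nmid\eta_j,\\
 F_k(\eta)+2^k-1,&2^k\mid\eta_j.
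 \end{cases}
\]
Thus $\eta-e_j\in S$ provided that $2^k\nmid\eta_j$ for every tight $k$. If there is no tight $k$, all $2d\ge R+1$ indices qualify. Otherwise let $k_0$ be the smallest tight value. Every $j$ with $2^{k_0}\nmid\eta_j$ qualifies. There are more than $R$ such indices, because each contributes less than $2^{k_0}$ to $F_{k_0}(\eta)>R2^{k_0}$. This proves the claim.

After applying $\pi$, we find that for $c\in\mcC$ and a direction $e$, at least $50$ directions $e'$ satisfy $c+e-e'\in\mcC$. At least $48$ of them differ from $\pm e$, which gives (1).

\medskip\noindent
\textbf{Step 2: counting.}
For $\alpha\in S$, the numbers $r_t:=2^{-t}F_t(\alpha)$ lie in $[0,R]$, and $r_0=0$. The number of coordinates whose binary digit of weight $2^t$ equals $1$ is
\[
 2^{-t}\bigl(F_{t+1}(\alpha)-F_t(\alpha)\bigr)=2r_{t+1}-r_t.
\]
Summing over $0\le t<k$, we see that the $2dk$ digits of $\alpha\bmod2^k$ contain at most $R(k+1)$ ones. So $S$, and hence $\mcC$, meets at most
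\[
 \sum_{m\le R(k+1)}\binom{2d(k+1)}{m}\le\Bigl(\frac{2\ee d}{R}\Bigr)^{R(k+1)}\le(d/2)^{49(k+1)}
\]
residue classes modulo $2^k$. A cube of radius $L$ meets each class at most once if $2^k\ge2L+1$. Taking the least such $k$ gives (2).
\end{proof}

\section{Approximate solutions on the simplex}\label{sec:simplex}

\subsection{Waves for frozen coefficients}
Call $p\in\R^D_{\ge0}$ \emph{admissible} if $\sum_jp_j=1$ and $|p|_\infty\le1/10$. For $r\ne s$ put
\[
 v^{rs}:=p_se_r-p_re_s.
\]

\begin{lem}\label{lem:curve}
Let $p$ be admissible and $r\ne s$. There is a smooth curve $\varphi:[0,1]\to\R^D$ with
\[
 \sum_jp_j\ee^{\ii\varphi_j(\theta)}=0\ \text{ for all }\theta,\qquad \varphi'(0)=v^{rs},\qquad |\varphi''|_\infty\le C_0,
\]
where $C_0\ge1$ is an absolute constant.
\end{lem}

\begin{proof}
Treat $\{r,s\}$ as one item, of weight $p_r+p_s\le1/5$, and every other index $j$ as an item of weight $p_j$. Distribute the items among three groups, always adding to the lightest group. The group weights then differ by at most $1/5$. This gives a partition $G_1,G_2,G_3$ with $r,s\in G_1$ and with weights $P_1,P_2,P_3\in[1/5,7/15]$.

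For a complex number $Z$ with $|Z-P_1|\le1/100$, the numbers $|Z|,P_2,P_3$ satisfy the triangle inequalities with a margin of at least $1/20$. The law of cosines therefore gives smooth real functions $\psi_2,\psi_3$ on this disc with
\[
 Z+P_2\ee^{\ii\psi_2(Z)}+P_3\ee^{\ii\psi_3(Z)}=0.
\]
Their derivatives of order one and two are bounded by an absolute constant, since the parameters range over a compact set of nondegenerate triangles.

Write $v=v^{rs}$ and $Z(\theta):=\sum_{j\in G_1}p_j\ee^{\ii\theta v_j}$. Then $Z(0)=P_1$, $Z'(0)=\ii(p_rp_s-p_sp_r)=0$, and $|Z''|\le1/500$. So $Z(\theta)$ stays in the disc for $0\le\theta\le1$. Set $\varphi_j(\theta):=\theta v_j$ for $j\in G_1$, and $\varphi_j(\theta):=\psi_l(Z(\theta))$ for $j\in G_l$ with $l=2,3$. The three properties follow.
\end{proof}

Put $\theta_0:=(2C_0D^2)^{-1}$. Let $g_{p,r,s}$ be the centred real Gaussian field on $\Z^D$ with covariance
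\begin{equation}\label{eq:cov}
 \mathbb E\bigl[g_{p,r,s}(y)\,g_{p,r,s}(y')\bigr]=\frac1{\theta_0}\int_0^{\theta_0}\cos\bigl((y-y')\cdot\varphi(\theta)\bigr)\dd\theta .
\end{equation}
It has unit variance. Almost surely,
\begin{equation}\label{eq:frozen}
 \sum_jp_j\,g_{p,r,s}(\eta-e_j)=0\qquad\text{for all }\eta\in\Z^D,
\end{equation}
because the variance of the left side is the average of $|\sum_jp_j\ee^{-\ii\varphi_j(\theta)}|^2=0$.

\begin{lem}[Decorrelation]\label{lem:decorrelation}
For every $k\ge1$ there is $k_1=k_1(D,k)$ with the following property. Let $p$ be admissible and let $X\subset\Delta_N$ have at least $k_1$ points. Then there are $r\ne s$ and a $k$-element subset of $X$ on which $g_{p,r,s}$ has covariance $\succeq\frac12I$.
\end{lem}

\begin{proof}
Let $\xi$ be the difference of two distinct points of $X$, so that $\sum_j\xi_j=0$. Choose $r$ with $|\xi_r|\ge|\xi|_1/D$. Since
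\[
 \sum_{s\ne r}\xi\cdot v^{rs}=\sum_s(p_s\xi_r-p_r\xi_s)=\xi_r,
\]
some $s\ne r$ satisfies $|\xi\cdot v^{rs}|\ge|\xi|_1/D^2$. We say that such a pair $(r,s)$ \emph{detects} $\xi$. It then detects $-\xi$ as well. For the corresponding curve and $0\le\theta\le\theta_0$,
\[
 |\xi\cdot\varphi'(\theta)|\ge\frac{|\xi|_1}{2D^2},\qquad|\xi\cdot\varphi''(\theta)|\le C_0|\xi|_1 .
\]
One integration by parts bounds \eqref{eq:cov}, for $y-y'=\xi$, by $C/|\xi|_1$ in absolute value.

The set $X$ contains at least $k_1/(4Ck+1)^D$ points with pairwise distances at least $2Ck$. Colour each pair of these points by an ordered pair $(r,s)$ that detects their difference. There are fewer than $D^2$ colours. If $k_1$ is large in terms of $D$ and $k$, Ramsey's theorem gives $k$ points all of whose pairs have the same colour $(r,s)$. On these points the covariance matrix of $g_{p,r,s}$ has diagonal entries $1$ and off-diagonal entries at most $1/(2k)$ in absolute value. Hence it is $\succeq\frac12I$.
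\end{proof}

\subsection{The Gaussian field}

\begin{prop}\label{prop:field}
Let $N=\ell^2$, where the integer $\ell$ is large in terms of $D$. There is a centred Gaussian vector $\gamma=(\gamma(y))_{y\in\Delta_N}$ with the following properties.
\begin{itemize}
\item[(1)] $\Var\gamma(y)\le C$ on $\Delta_N$, and $\Var(\mcR\gamma)(\eta)\le C\ell^{-2}$ on $\Delta_{N+1}$.
\item[(2)] $\Var\gamma(y)\ge4^{-D}$ on $\Delta_N^\circ$.
\item[(3)] If $X\subset\Delta_N^\circ$ has at least $k_1(D,k)$ points and $\ell^1$-diameter at most $2^{-D-1}\ell$, then $\gamma$ has covariance $\succeq4^{-D-2}I$ on some $k$-element subset of $X$.
\end{itemize}
\end{prop}

\begin{proof}
For $m\in\ell\Z^D$ let
\[
 \rho_m(y):=\prod_{j=1}^D\max\Bigl(0,\,1-\frac{|y_j-m_j|}{\ell}\Bigr).
\]
These functions sum to $1$, at most $2^D$ of them are nonzero at any point, and each is $\ell^{-1}$-Lipschitz for the $\ell^1$-norm. Call $m$ admissible if $m\in\Z_{\ge0}^D\setminus\{0\}$ and $p(m):=m/|m|_1$ is admissible. Take independent fields $g_{m,r,s}$ with the law of $g_{p(m),r,s}$, and set
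\[
 \gamma(y):=\sum_{m\text{ admissible}}\ \sum_{r\ne s}\rho_m(y)\,g_{m,r,s}(y),\qquad y\in\Delta_N.
\]

Clearly $\Var\gamma(y)\le D^2$. By \eqref{eq:frozen}, the contribution of a triple $(m,r,s)$ to $(\mcR\gamma)(\eta)$ equals
\[
 \sum_{j=1}^D\Bigl(\frac{\eta_j}{N+1}\,\rho_m(\eta-e_j)-p_j(m)\,\rho_m(\eta)\Bigr)g_{m,r,s}(\eta-e_j).
\]
This vanishes unless $|m-\eta|_\infty\le\ell+1$, which leaves a bounded number of triples. For these triples,
\[
 \Bigl|p_j(m)-\frac{\eta_j}{N+1}\Bigr|\le\frac{C\ell}{N}=\frac C\ell,\qquad
 |\rho_m(\eta-e_j)-\rho_m(\eta)|\le\frac1\ell .
\]
So every coefficient above is at most $C/\ell$ in absolute value. This proves (1).

Let $y\in\Delta_N^\circ$ and choose $m$ with $\rho_m(y)\ge2^{-D}$. Then $m\ge0$, $|m|_\infty\le N/12+\ell$ and $|m|_1\ge N-D\ell$. Thus $m$ is admissible when $\ell$ is large, and (2) follows.

For (3), choose $m$ in this way for one point of $X$. Then $\rho_m\ge2^{-D-1}$ on all of $X$. Lemma \ref{lem:decorrelation}, applied with $p=p(m)$, gives a pair $(r,s)$ and $k$ points on which $\rho_mg_{m,r,s}$ has covariance $\succeq\frac12\,4^{-D-1}I$. The other summands of $\gamma$ are independent of this one.
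\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:proof}

Write $D=d+25$ and take $\mcC\subset\Z^d$ from Proposition \ref{prop:fractal}. Let $\ell$ be a multiple of $200$ that is large in terms of $D$ and $\eps$. Put
\[
 N:=\ell^2,\qquad T:=N/100,\qquad M:=D^N .
\]
Both $N$ and $T$ are even.

\subsection{Centres and envelopes}
Define the set of \emph{centres} and their \emph{amplitudes} by
\[
 \Gamma:=T\mcC\times(T\Z)^{24}\times2\Z\subset\Z^D,\qquad B_c:=M^{c_{d+1}+\dots+c_D}\quad(c\in\Gamma).
\]
All centres are even sites. For any site $x$,
\begin{equation}\label{eq:overlap}
 \#\bigl\{c\in\Gamma:\ N-1\le|x-c|_1\le N+1\bigr\}\le\Lambda:=6\cdot203^{D-1}.
\end{equation}
Indeed, each of the first $D-1$ coordinates of $c$ has at most $203$ possible values, and the last one then has at most $6$.

For even $x$ and odd $\beta$ put
\begin{align*}
 W_c(x)&:=B_c\,\mu(x-c)\,\mathbf 1_{\{|x-c|_1=N\}},& \mcW(x)&:=\max_{c\in\Gamma}W_c(x),\\
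 E_c(\beta)&:=B_c\,\mu(\beta-c)\,\mathbf 1_{\{|\beta-c|_1=N+1\}},& \mcE(\beta)&:=\max_{c\in\Gamma}E_c(\beta).
\end{align*}
The maxima exist by \eqref{eq:overlap}. Note that $W_c\le MB_c$. An odd site $\beta$ is \emph{active} if $\mcE(\beta)>0$.

\begin{lem}\label{lem:envelope}
Let $x$ be even, let $\beta$ be odd, and let $c\in\Gamma$.
\begin{itemize}
\item[(1)] If $|x-c|_1<N$, then $\mcW(x)\ge M^2B_c$. If $|\beta-c|_1<N+1$, then $\mcE(\beta)\ge M^2B_c$.
\item[(2)] If $x\sim\beta$, then $\mcW(x)\le\mcE(\beta)$.
\item[(3)] If $\beta$ is active and $E_c(\beta)=\mcE(\beta)$, then $|\beta-c|_\infty<N/12$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Consider the centres $c+2le_D$ for $l=0,1,2,\dots$. Their distance to $x$ is always even, changes by at most $2$ at each step, and tends to infinity. So it equals $N$ for some $l\ge1$. That centre has amplitude at least $M^2B_c$, and $\mu\ge1$. The argument for $\beta$ is the same.

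(2) Suppose $W_c(x)>0$, so that $|\beta-c|_1=N\pm1$. If the distance is $N+1$, then $W_c(x)\le E_c(\beta)$ by \eqref{eq:multinomial}. If it is $N-1$, then $W_c(x)\le MB_c\le\mcE(\beta)$ by (1).

(3) Put $y=\beta-c$, so that $|y|_1=N+1$. Suppose $|y_i|\ge N/12$, and let $e=\sgn(y_i)e_i$. There are at least $24$ indices $j\ne i$ for which a point of the form
\[
 c'=c+Te\pm Te_j
\]
is a centre with $B_{c'}\ge B_c$. For $i\le d$ this is Proposition \ref{prop:fractal}(1), and then $B_{c'}=B_c$. For $i>d$ we may take any other index $j>d$, with the plus sign. Among these $24$ indices, choose one with $|y_j|\le(N+1)/24$. Then $y'=\beta-c'$ satisfies $|y_i'|=|y_i|-T$ and $|y_j'|\le|y_j|+T$, and agrees with $y$ in the other coordinates.

If $|y'_j|<|y_j|+T$, then $|y'|_1<N+1$, and (1) gives
\[
 \mcE(\beta)\ge M^2B_c>D^{N+1}B_c\ge E_c(\beta).
\]
If $|y'_j|=|y_j|+T$, then $|y'|_1=N+1$ and
\[
 \frac{E_{c'}(\beta)}{E_c(\beta)}\ge\frac{|y_i|!\,|y_j|!}{(|y_i|-T)!\,(|y_j|+T)!}
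 \ge\Bigl(\frac{N/12-N/100}{(N+1)/24+N/100}\Bigr)^T>1 .
\]
Both cases contradict $E_c(\beta)=\mcE(\beta)$.
\end{proof}

For each active $\beta$ fix a centre $c(\beta)$ with $E_{c(\beta)}(\beta)=\mcE(\beta)$. Fix also an index $j$ at which $y=\beta-c(\beta)$ has a coordinate of largest absolute value, and put
\[
 \beta^*:=\beta-\sgn(y_j)e_j .
\]
Then $|y_j|\ge(N+1)/D$. By \eqref{eq:multinomial} and Lemma \ref{lem:envelope}(3),
\begin{equation}\label{eq:star}
 W_{c(\beta)}(\beta^*)\ge\frac{\mcE(\beta)}D,\qquad\langle\beta^*-c(\beta)\rangle\in\Delta_N^\circ .
\end{equation}

\subsection{A random approximate solution}
Let $(\gamma_c)_{c\in\Gamma}$ be independent copies of the vector in Proposition \ref{prop:field}. Define
\[
 u_c(x):=W_c(x)\,\gamma_c(\langle x-c\rangle)\quad\text{if }|x-c|_1=N,
\]
and $u_c(x):=0$ otherwise. The sum $u_0:=\sum_{c\in\Gamma}u_c$ is locally finite and vanishes at odd sites. Put
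\[
 \tau:=\frac{\log N}{\ell}=N^{-1/2}\log N,\qquad\delta:=N^{-1/4}.
\]
An active site $\beta$ is \emph{degenerate} if $|u_0(\beta^*)|<\delta\,\mcE(\beta)$. Two odd sites are \emph{linked} if their $\ell^1$-distance is $2$. Connectedness of sets of odd sites refers to this relation.

Fix the following constants, which depend only on $D$:
\[
 k:=4D+4,\qquad k_2:=2D\cdot2^D\,k_1(D,k),\qquad k_3:=(2\Lambda+1)\,k\,k_2 .
\]

\begin{lem}\label{lem:cluster-prob}
Let $Y$ be a connected set of $k_3$ active sites. The probability that all sites of $Y$ are degenerate is at most $CN^{-D-1}$.
\end{lem}

\begin{proof}
We shall find $\beta_1,\dots,\beta_k\in Y$ such that the Gaussian vector
\[
 Z:=\bigl(u_0(\beta_i^*)/\mcE(\beta_i)\bigr)_{i=1}^k
\]
has covariance $\succeq D^{-2}4^{-D-2}I$. Then \eqref{eq:small-ball} bounds the probability by $C\delta^k=CN^{-D-1}$.

\medskip\noindent
\textbf{Case 1: some centre $c$ equals $c(\beta)$ for at least $k_2$ sites $\beta\in Y$.}
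On these sites the map $\beta\mapsto\langle\beta^*-c\rangle$ is at most $(2D\cdot2^D)$-to-one. By \eqref{eq:star}, its image is a subset of $\Delta_N^\circ$ with at least $k_1(D,k)$ points. The image has $\ell^1$-diameter at most $2k_3$, which is below $2^{-D-1}\ell$ for large $\ell$. Proposition \ref{prop:field}(3) selects $k$ points of the image. Let $\beta_1,\dots,\beta_k$ be preimages of them.

By \eqref{eq:star}, the contribution of $u_c$ to $Z$ has covariance $\succeq D^{-2}4^{-D-2}I$. The contributions of the other centres are independent of it.

\medskip\noindent
\textbf{Case 2: there is no such centre.}
Then $Y$ contains $(2\Lambda+1)k$ sites with distinct centres $c(\beta)$. Join two of them, $\beta$ and $\eta$, by an edge if $W_{c(\eta)}(\beta^*)>0$ or $W_{c(\beta)}(\eta^*)>0$. By \eqref{eq:overlap} this graph has average degree at most $2\Lambda$. By Tur\'an's theorem it has an independent set $\beta_1,\dots,\beta_k$.

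The function $u_{c(\beta_i)}$ then contributes only to the $i$th coordinate of $Z$. By \eqref{eq:star} and Proposition \ref{prop:field}(2), this contribution has variance at least $D^{-2}4^{-D}$. These $k$ contributions are independent of each other and of the remaining ones.
\end{proof}

\begin{prop}\label{prop:realization}
There is a choice of the vectors $\gamma_c$ such that
\begin{equation}\label{eq:u0-residual}
 |Au_0(\beta)|\le C\tau\,\mcE(\beta)\qquad\text{for every odd }\beta,
\end{equation}
and such that every connected set of degenerate sites has fewer than $k_3$ elements.
\end{prop}

\begin{proof}
Consider two kinds of bad events.
\begin{itemize}
\item For $c\in\Gamma$: the event that $\max|\gamma_c|>\log N$ or $\max|\mcR\gamma_c|>\tau$.
\item For a connected set $Y$ of $k_3$ active sites: the event that all sites of $Y$ are degenerate.
\end{itemize}
By Proposition \ref{prop:field}(1), an event of the first kind has probability at most $CN^D\exp(-(\log N)^2/C)$. With Lemma \ref{lem:cluster-prob}, every bad event has probability at most $CN^{-D-1}$.

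By \eqref{eq:overlap}, each event depends on at most $k_3\Lambda$ of the vectors $\gamma_c$. An event of the second kind involves $\gamma_c$ only if $Y$ contains a site within distance $N+1$ of $c$. There are at most $(2N+3)^D$ such sites, and each lies in a bounded number of connected sets of size $k_3$. So each event shares a vector with at most $CN^D$ others. For large $N$, Theorem \ref{thm:LLL} shows that any finitely many bad events can be avoided simultaneously.

Enumerate the bad events, and for each $q$ choose a realization that avoids the first $q$ of them. Along this sequence each $\gamma_c$ is eventually bounded by $\log N$. A diagonal subsequence therefore converges for every $c$. Each bad event is an open condition on finitely many vectors, so the limit avoids all of them.

It remains to check \eqref{eq:u0-residual} for this limit. We have $Au_c(\beta)=0$ unless $|\beta-c|_1=N\pm1$. If the distance is $N+1$, then \eqref{eq:sphere} gives
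\[
 |Au_c(\beta)|\le\tau E_c(\beta)\le\tau\,\mcE(\beta).
\]
If it is $N-1$, then Lemma \ref{lem:envelope}(1) and $M\ge\ell$ give
\[
 |Au_c(\beta)|\le2D\,MB_c\log N\le\frac{2D\log N}M\,\mcE(\beta)\le2D\tau\,\mcE(\beta).
\]
By \eqref{eq:overlap}, at most $\Lambda$ centres contribute.
\end{proof}

Fix such a choice from now on, and let $F$ be the set of degenerate sites.

\subsection{Exact correction on the degenerate clusters}
The envelope $\mcW$ changes by unbounded factors, as $N$ grows, between nearby sites. The point of the next lemma is that its constant does not depend on $N$.

\begin{lem}\label{lem:correction}
Let $\beta\in F$, and let $F_\beta$ be its connected component in $F$. There is a function $h_\beta$, supported on the neighbours of $F_\beta$, such that
\[
 Ah_\beta(\eta)=\mcE(\beta)\,\mathbf 1_{\{\eta=\beta\}}\quad\text{for all }\eta\in F,\qquad |h_\beta|\le C\,\mcW .
\]
\end{lem}

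\begin{proof}
Write $c=c(\beta)$ and $e_*=\beta^*-\beta$. Define a comparison weight on the even sites by
\[
 w(x):=
 \begin{cases}
 MB_c,&|x-c|_1<N,\\
 W_c(x),&|x-c|_1\ge N.
 \end{cases}
\]
Then $w\le MB_c$ everywhere, and $w\le\mcW$ by Lemma \ref{lem:envelope}(1). Also $\mcE(\beta)\le D\,w(\beta+e_*)$ by \eqref{eq:star}.

\medskip\noindent
\textbf{Step 1: the direction $e_*$ dominates on $F_\beta$.}
We claim that
\begin{equation}\label{eq:dominant}
 w(\eta+e)\le2D\,w(\eta+e_*)\qquad\text{for all }\eta\in F_\beta\text{ and all directions }e.
\end{equation}
Every $\eta\in F_\beta$ is within distance $2k_3$ of $\beta$. So, for large $N$,
\[
 -(\eta-c)\cdot e_*\ge\frac{N+1}D-2k_3\ge\frac{N+1}{2D}.
\]
In particular $|\eta+e_*-c|_1=|\eta-c|_1-1$. There are three cases.
\begin{itemize}
\item If $|\eta-c|_1\ge N+3$, the left side of \eqref{eq:dominant} is zero.
\item If $|\eta-c|_1=N+1$, then \eqref{eq:multinomial} gives $w(\eta+e)\le E_c(\eta)\le2D\,w(\eta+e_*)$.
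\item If $|\eta-c|_1\le N-1$, then $w(\eta+e_*)=MB_c$ is the maximum of $w$.
\end{itemize}
This proves \eqref{eq:dominant}.

\medskip\noindent
\textbf{Step 2: a triangular system.}
List $F_\beta=\{\eta_1,\dots,\eta_q\}$, where $q<k_3$, so that $\eta_i\cdot e_*$ is nondecreasing in $i$. Put $h_\beta=0$ outside $F_\beta+e_*$, and define successively
\[
 h_\beta(\eta_i+e_*):=\mcE(\beta)\,\mathbf 1_{\{\eta_i=\beta\}}-\sum_{e\ne e_*}h_\beta(\eta_i+e).
\]
The recursion is well defined. Indeed, if $\eta_i+e=\eta_{i'}+e_*$ with $e\ne e_*$, then $\eta_{i'}\cdot e_*<\eta_i\cdot e_*$, so $i'<i$.

By construction $Ah_\beta$ has the required values on $F_\beta$. It vanishes on $F\setminus F_\beta$, because every neighbour of a point of $F_\beta+e_*$ either lies in $F_\beta$ or is linked to a site of $F_\beta$. Finally, \eqref{eq:dominant} and induction on $i$ give
\[
 |h_\beta(\eta_i+e_*)|\le\bigl(D+4D^2(5D^2)^{i-1}\bigr)w(\eta_i+e_*)\le(5D^2)^i\,w(\eta_i+e_*).
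\]
Hence $|h_\beta|\le(5D^2)^{k_3}\mcW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Define
\[
 h:=-\sum_{\beta\in F}\frac{Au_0(\beta)}{\mcE(\beta)}\,h_\beta,\qquad u:=u_0+h .
\]
The degenerate neighbours of an even site all lie in one component of $F$. So fewer than $k_3$ terms of the sum are nonzero at any site. By \eqref{eq:u0-residual} and Lemma \ref{lem:correction},
\begin{equation}\label{eq:h-bound}
 |h|\le C'\tau\,\mcW .
\end{equation}
In particular, $u$ is supported on the even sites at which $\mcW>0$.

We check \eqref{eq:approx} at an odd site $\beta$. If $\beta$ is not active, then $u$ vanishes at all its neighbours by Lemma \ref{lem:envelope}(2). If $\beta\in F$, then $Au(\beta)=0$ by the definition of $h$. If $\beta$ is active and not degenerate, then \eqref{eq:u0-residual}, \eqref{eq:h-bound} and Lemma \ref{lem:envelope}(2) give
\[
 |Au(\beta)|\le C\tau\,\mcE(\beta),\qquad
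 |u(\beta^*)|\ge(\delta-C'\tau)\,\mcE(\beta)\ge\frac\delta2\,\mcE(\beta).
\]
Since $\tau/\delta=N^{-1/4}\log N\to0$, we obtain $|Au(\beta)|\le\eps|u(\beta^*)|$ for large $N$.

The last case does occur. For any centre $c$, the set $c+\Delta_{N+1}$ is connected, consists of active sites, and has more than $k_3$ elements. So it is not contained in $F$, and therefore $u\not\equiv0$.

Finally, if $u(x)\ne0$, then $(x_1,\dots,x_d)$ lies within distance $N$ of $T\mcC$. The numbers $N$ and $T$ depend only on $D$ and $\eps$. By Proposition \ref{prop:fractal}(2), a cube of radius $L$ contains at most
\[
 C_{D,\eps}\,L^{25}\,L^{49\log_2(d/2)}\le C_{D,\eps}\,L^{25+49\log_2(D/2)}
\]
points of $\supp u$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $x\in\supp u$ and let $e$ be a direction. If $u(x+e)=0$, then the equation at $x+e$ reads
\[
 \sum_{y\sim x+e}a(x+e,y)\,u(y)=0,
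\]
so $u(x+e+e')\ne0$ for some direction $e'\ne-e$. In either case there is a step $\xi$ with $x+\xi\in\supp u$, $\xi\cdot e\in\{1,2\}$ and $|\xi|_1\le2$. This is the cone property used in \cite{Kr24,LZ22}. Iterating it, we find for each integer $t\ge1$ a point $\Phi(x,e,t)\in\supp u$ with
\begin{equation}\label{eq:cone}
 \bigl(\Phi(x,e,t)-x\bigr)\cdot e\ge t,\qquad|\Phi(x,e,t)-x|_1\le2t+2 .
\end{equation}
Fix one such point for each triple $(x,e,t)$.

Let $K\ge0$. To a word of directions $(e^{(K)},\dots,e^{(1)})$ associate the points
\[
 x_K:=0,\qquad x_{k-1}:=\Phi(x_k,e^{(k)},8^k)\quad(k=K,\dots,1).
\]
By \eqref{eq:cone},
\[
 |x_0-x_k|_1\le\sum_{j=1}^k(2\cdot8^j+2)<3\cdot8^k\qquad(0\le k\le K).
\]
Consequently, for $1\le k\le K$,
\[
 (x_0-x_k)\cdot e^{(k)}\ge8^k-3\cdot8^{k-1}>\tfrac12\,8^k .
\]
A vector of $\ell^1$-norm less than $3\cdot8^k$ has inner product greater than $\frac12 8^k$ with at most five directions. Thus, given $x_0$ and $x_k$, there are at most five possibilities for $e^{(k)}$, and each of them determines $x_{k-1}$. It follows that every endpoint $x_0$ comes from at most $5^K$ of the $(2n)^K$ words. Hence
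\[
 \#(\supp u\cap Q_{3\cdot8^K})\ge(2n/5)^K=(8^K)^{\frac13\log_2(2n/5)} .
\]
Given $L\ge3$, choose $K$ with $3\cdot8^K\le L<24\cdot8^K$. This proves the theorem.\qed

\end{document}
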